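\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\title[The topology of suns]{Voronoi cells made of rays and the topology of suns in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suns and strict suns are basic classes of nonconvex sets in approximation theory. By a theorem of Vlasov, a boundedly compact set which meets closed balls in acyclic sets is a sun. The converse problem asks how much of this topological simplicity every sun must have. We answer it for both classes. A boundedly compact strict sun in any Banach space admits continuous near-best approximations of arbitrary accuracy, is an absolute retract, and meets closed balls in acyclic sets. For general norms this was known in dimensions up to three. In contrast, every connected finite complex is homotopy equivalent to a compact sun in a finite dimensional space, and a circle occurs in dimension $11$. The proofs are based on the description of Voronoi cells as unions of line segments. As a by-product, the fixed point theorem of Schauder and the best approximation theorem of Fan extend to compact strict suns, while both fail for compact suns.
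\end{abstract}

\maketitle

\section{Introduction}

The notion of a sun is best approached through that of a convex set. Let $M$ be a convex subset of a normed space, let $x\notin M$, and let $p$ be a point of $M$ nearest to $x$. Then $p$ is also nearest to every point of the ray which starts at $p$ and passes through $x$. Many nonconvex sets behave in the same way. A set $M$ is called a sun if each $x\notin M$ has at least one nearest point with this property. It is called a strict sun if nearest points exist and all of them have it. Equivalently, think of each $p\in M$ as a site, and let its Voronoi cell consist of all the points to which $p$ is nearest. For a sun, the rays that issue from the sites and stay in their cells cover the complement of $M$. For a strict sun, the cells cover the space and each cell is a cone.

Suns were introduced by N.~V.~Efimov and S.~B.~Stechkin \cite{ES} in their study of Chebyshev sets. Strict suns are the sets, among those for which best approximations exist, whose best approximations are characterized by the Kolmogorov criterion. The standard way to show that a set is a sun is topological. L.~P.~Vlasov deduced from a fixed point theorem that a boundedly compact subset of a Banach space is a sun if its sets of nearest points are acyclic \cite{Vlasov}. This raises the converse problem: must a sun, or at least a strict sun, be acyclic, and must it meet balls in acyclic sets? The problem is nontrivial already in finite dimensional spaces. See \cite{ATsurvey,ATbook} for its history.

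Several partial answers are known. V.~A.~Koshcheev proved that suns in finite dimensional spaces are connected \cite{Kos75}, and he found a disconnected sun in an infinite dimensional space \cite{Kos79}. A.~L.~Brown showed that finite dimensional suns are path connected and locally path connected \cite{Brown88}. Acyclicity is known for special norms, such as those of normed planes, of $\ell_\infty^n$, and of Brown's (BM)-spaces; see \cite{BH,Brown87,ATsurvey}. A.~R.~Alimov proved that a strict sun in a space of dimension at most three has contractible sets of nearest points and admits continuous near-best approximations \cite{Alimov}. On the negative side, I.~G.~Tsar'kov constructed a sun in a four dimensional space whose intersection with some ball is disconnected \cite{Tsarkov}. To the best of our knowledge, two questions have remained open. The first is whether strict suns in dimensions four and higher meet balls in acyclic sets. The second is whether a finite dimensional sun must itself be acyclic, or simply connected.

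We answer both questions, and the answers are opposite. If $M$ is a boundedly compact strict sun in a Banach space $X$ and $\epsilon>0$, then there is a continuous mapping $\varphi:X\to M$ such that
\[
|x-\varphi(x)|\le d(x,M)+\epsilon\min\{1,d(x,M)\}\qquad\forall x\in X.
\]
It follows that $M$ is an absolute retract, and that its nonempty intersections with open balls are contractible and those with closed balls are acyclic (Theorem \ref{thm:Strict}). On the other hand, every connected finite simplicial complex is homotopy equivalent to a compact sun in some finite dimensional normed space (Theorem \ref{thm:Suns}). Thus connectedness is the only restriction on the homotopy type of a polyhedral sun.

We use a description of Voronoi cells from the work of E.~Kopeck\'a, D.~Reem and S.~Reich on zone diagrams \cite{KRR}. They write a Voronoi cell as a union of segments issuing from its site. From the lengths of these segments they extract enough topological regularity to bring the Schauder theorem to bear on a nonconvex problem. We use the segments to study the set of sites rather than a single cell. Their stability theorem requires a uniformly convex norm, whereas we use the upper semicontinuity of the set of nearest points. They pass to a hyperspace, by means of the Curtis--Schori theorem, whereas we pass to the convex hull of the nearest points.

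It is useful to compare our results with the two closest earlier ones. Theorem \ref{thm:Strict} removes the restriction on the dimension from the approximation theorem of \cite{Alimov}. Its conclusion about the sets of nearest points is slightly weaker, since we show that they are cell-like and not that they are contractible. The example of \cite{Tsarkov} lives in a smaller dimension than ours, but it concerns the position of a sun relative to a ball. Theorem \ref{thm:Suns} concerns the sun itself.

The paper is organized as follows. Section \ref{sec:Def} fixes the terminology and Section \ref{sec:Outline} explains the strategy. Section \ref{sec:Tools} collects the auxiliary lemmata. The mapping $\varphi$ is constructed in Sections \ref{sec:Field} and \ref{sec:Cont}, and the suns of prescribed homotopy type in Section \ref{sec:Nerve}. The main results are stated and proved in Section \ref{sec:Main}, and Section \ref{sec:End} lists some remaining questions.

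\section{Definitions and Notation}\label{sec:Def}

Throughout, $(X,|\cdot|)$ is a real Banach space and $M$ is a nonempty closed subset of $X$. We write $B(x,r)$ and $\overline B(x,r)$ for the open and the closed ball, and $\conv$ for the convex hull. For $x\in X$ we put
\[
d(x)=d(x,M)=\inf_{p\in M}|x-p|,\qquad P(x)=\{p\in M:|x-p|=d(x)\}.
\]

\begin{defin}
The Voronoi cell of $p\in M$ is $V(p)=\{x\in X:p\in P(x)\}$. For a unit vector $\theta$ we set
\[
T(\theta,p)=\sup\{t\ge0:p+t\theta\in V(p)\}\in[0,\infty].
\]
\end{defin}

\begin{defin}
The set $M$ is a sun if for every $x\notin M$ there is $p\in P(x)$ such that
\begin{equation}\label{eq:ray}
p+t(x-p)\in V(p)\qquad\forall t\ge0.
\end{equation}
It is a strict sun if for every $x\notin M$ the set $P(x)$ is nonempty and \eqref{eq:ray} holds for all $p\in P(x)$.
\end{defin}

The proof of our first theorem only needs the segments in the Voronoi cells to be long. We therefore work with the following notion, which is analogous to the positive reach of Federer \cite{Federer} but allows several nearest points.

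\begin{defin}
Let $R\in(0,\infty]$. We say that $M$ has the $R$-segment property if $P(x)\neq\emptyset$ whenever $d(x)<R$, and if each of the numbers $T(\theta,p)$ is either $0$ or at least $R$.
\end{defin}

By Lemma \ref{lem:segments} below, the $\infty$-segment property says exactly that $M$ is a strict sun.

\begin{defin}
The mapping $P$ is upper semicontinuous at $z$ if for each $\eta>0$ we have $P(x)\subseteq P(z)+B(0,\eta)$ for all $x$ sufficiently close to $z$. The set $M$ is boundedly compact if its intersections with closed balls are compact. It is approximatively compact if, for each $z\in X$, every sequence $(p_n)$ in $M$ with $|z-p_n|\to d(z)$ has a convergent subsequence.
\end{defin}

Closed subsets of finite dimensional spaces are boundedly compact, and boundedly compact sets are approximatively compact.

\begin{defin}
A nonempty compact set $A\subseteq X$ is cell-like if it can be contracted to a point inside each of its neighborhoods. It is acyclic if it has the \v Cech cohomology of a point.
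\end{defin}

Cell-like sets are acyclic, by the continuity of \v Cech cohomology. We abbreviate absolute retract and absolute neighborhood retract, in the class of metrizable spaces, to AR and ANR. Here are three examples of the above notions.

\begin{expl}
Let $g:\R\to\R$ be continuous and strictly decreasing, and let $M=\{(s,t):t\le g(s)\}$ in $\ell_\infty^2$. A growing square centered outside $M$ first touches $M$ at its lower left corner only. Hence $M$ is a strict sun, whether or not it is convex.
\end{expl}

\begin{expl}
The union of the two coordinate axes in $\ell_\infty^2$ is a sun, since each exterior point lies on a diagonal ray which starts on an axis and stays in one quadrant. It is not a strict sun, because $T(\theta,p)=1$ for $p=(1,0)$ and $\theta=(0,1)$.
\end{expl}

\begin{expl}
The unit circle in the Euclidean plane has the $1$-segment property, but it is not a sun.
\end{expl}

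\section{Outline of the proofs of the main results}\label{sec:Outline}

Let $M$ be a strict sun. We would like to move each point $x$ to $M$, continuously in $x$, along a path of length close to $d(x)$. Since $P(x)$ may jump, we have to average the directions given by different nearest points. There is no evident reason why a step towards such an average should decrease $d$ at the right rate.

The situation is better in the opposite direction. The rays in the Voronoi cells can be followed one after another, and this shows that $d$ increases at unit speed in every direction which points away from $\conv P(x)$ (Lemma \ref{lem:cone}). We approximate these directions by a locally Lipschitz vector field, and we prove that $d$ increases at almost unit speed along each of its trajectories, up to a small error. Such a statement can be read backwards in time. It says that the backward trajectory of $x$ cannot last much longer than $d(x)$, and so it has to end on $M$. Its end point is $\varphi(x)$. The construction of the field borrows from the pseudo-gradient fields of Palais \cite{PalaisLS} and from the approximate selections of Cellina \cite{Cellina}.

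For a sun which is not strict, only one nearest point has to lie on a good ray, and this leaves much more freedom. We take a union of faces of a product of simplices, with the maximum metric. The nearest points of $x$ then have many undetermined coordinates. We fix one of them for each competing face, so that the ray moves away from all the faces at once.

We use the following two classical theorems; see \cite{Schauder} and \cite[Theorem 10.6]{Bjorner}.

\begin{thm}[Schauder]\label{thm:Schauder}
Every continuous self-mapping of a nonempty compact convex subset of a Banach space has a fixed point.
\end{thm}

\begin{thm}[Nerve theorem, a special case]\label{thm:Nerve}
Let $(M_i)_{i\in I}$ be a finite family of nonempty faces of a convex polytope. Then $\bigcup_{i}M_i$ is homotopy equivalent to the simplicial complex formed by those nonempty $\tau\subseteq I$ for which $\bigcap_{i\in\tau}M_i\ne\emptyset$.
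\end{thm}

We also use some standard facts about retracts \cite{Hu,PalaisH}. A retract of a Banach space is an AR. A retract of an open subset of a Banach space is an ANR, and so is an open subset of an ANR. A path connected ANR with trivial homotopy groups is contractible. Finally, a locally Lipschitz vector field on an open subset of a Banach space has unique maximal trajectories, which depend continuously on the initial point \cite{Deimling}.

\section{Several technical tools}\label{sec:Tools}

The first lemma is the representation of Voronoi cells used in \cite[Theorem 4.1]{KRR}, which goes back to \cite{Reem}. We recall its short proof.

\begin{lem}\label{lem:segments}
For $p\in M$, $|\theta|=1$ and $t\in[0,\infty)$, we have $p+t\theta\in V(p)$ if and only if $t\le T(\theta,p)$.
\end{lem}

\begin{proof}
If $y\in V(p)$ and $x\in[p,y]$, then $d(x)\ge d(y)-|y-x|=|x-p|$, so $x\in V(p)$. It remains to note that $V(p)$ is closed and contains $p$.
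\end{proof}

The next lemma combines segments that belong to different cells. It implies that the nearest points of a strict sun lie in a single face of the ball, a fact for which we claim no novelty; see \cite{BD} for related properties of strict suns. For $z\notin M$ we put
\[
N(z)=\Big\{\frac{z-p}{d(z)}:p\in P(z)\Big\},\qquad C(z)=\conv N(z).
\]

\begin{lem}\label{lem:cone}
Suppose that $M$ has the $R$-segment property and that $0<d(z)<R$. Then
\[
d(z+tv)=d(z)+t\qquad\text{for all } v\in C(z)\text{ and } 0\le t<R-d(z).
\]
\end{lem}

\begin{proof}
We prove the following claim by induction on $n$. If $p_1,\dots,p_n\in P(z)$, if $\lambda_1,\dots,\lambda_n\ge0$, and if $(1+\sum_i\lambda_i)d(z)<R$, then the point $w=z+\sum_i\lambda_i(z-p_i)$ satisfies
\[
d(w)=\Big(1+\sum_i\lambda_i\Big)d(z)\qquad\text{and}\qquad P(z)\subseteq P(w).
\]
The lemma is the first of these assertions, with $\sum_i\lambda_i=t/d(z)$.

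The case $n=0$ is trivial. For $n\ge1$ put $\mu_i=\lambda_i/(1+\lambda_n)$ and $y=z+\sum_{i<n}\mu_i(z-p_i)$. By the induction hypothesis, $d(y)=(1+\sum_{i<n}\mu_i)d(z)>0$ and $P(z)\subseteq P(y)$. In particular, $y\in V(p_n)$ and $y\ne p_n$. Hence the segment of $V(p_n)$ which passes through $y$ has length at least $R$. A direct computation gives
\[
w=p_n+(1+\lambda_n)(y-p_n),\qquad (1+\lambda_n)d(y)=\Big(1+\sum_{i\le n}\lambda_i\Big)d(z)<R.
\]
Lemma \ref{lem:segments} now shows that $w\in V(p_n)$, so $d(w)=(1+\lambda_n)d(y)$, as required. Finally, each $p\in P(z)\subseteq P(y)$ satisfies
\[
|w-p|\le|w-y|+|y-p|=\lambda_nd(y)+d(y)=d(w),
\]
and therefore $p\in P(w)$.
\end{proof}

The stability that we need is contained in the following well known observation.

\begin{lem}\label{lem:usc}
\begin{enumerate}[(a)]
\item If $M$ is approximatively compact, then $P$ has nonempty values and is upper semicontinuous at every point.
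\item If $P$ is upper semicontinuous at $z\notin M$ and $\eta>0$, then $N(x)\subseteq N(z)+B(0,\eta)$ for all $x$ sufficiently close to $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A limit of a minimizing sequence for $z$ belongs to $P(z)$. If $x_n\to z$ and $p_n\in P(x_n)$, then $(p_n)$ is such a sequence, so it cannot stay at a positive distance from $P(z)$.

(b) Any nonzero $a,b\in X$ satisfy $\big|a/|a|-b/|b|\big|\le2|a-b|/|b|$. Apply this to $a=x-p$ and $b=z-q$, where $p\in P(x)$ and $q\in P(z)$ is close to $p$.
\end{proof}

The last lemma smooths an arbitrary bounded vector field. The balls in its conclusion need not form a locally finite family.

\begin{lem}\label{lem:smooth}
Let $\Omega\subseteq X$ be open, and let $(W_\alpha)$ be a family of nonempty open sets which is locally finite in $\Omega$. Suppose that $W_\alpha\subseteq B(z_\alpha,\rho_\alpha)$ and $B(z_\alpha,3\rho_\alpha)\subseteq\Omega$ for each $\alpha$. Let $v:\Omega\to\overline B(0,1)$ be any function. Then there is a locally Lipschitz mapping $\xi:\Omega\to\overline B(0,1)$ such that
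\[
\xi\big(B(z_\alpha,2\rho_\alpha)\big)\subseteq\conv v\big(B(z_\alpha,3\rho_\alpha)\big)\qquad\forall\alpha.
\]
\end{lem}

\begin{proof}
Given $a\in\Omega$, choose $s>0$ such that $B(a,s)\subseteq\Omega$ and $B(a,s)$ meets only finitely many $W_\alpha$. Let $r_a$ be the minimum of $s/6$ and the corresponding numbers $\rho_\alpha$. We claim that for every $\alpha$,
\begin{equation}\label{eq:star}
B(a,r_a)\cap B(z_\alpha,2\rho_\alpha)\ne\emptyset\quad\Longrightarrow\quad a\in B(z_\alpha,3\rho_\alpha).
\end{equation}
It suffices to show that $r_a\le\rho_\alpha$ when the two balls meet. This is clear if $W_\alpha$ meets $B(a,s)$. Otherwise any $w\in W_\alpha$ satisfies $s\le|a-w|<r_a+3\rho_\alpha\le s/6+3\rho_\alpha$, and so $\rho_\alpha>s/6\ge r_a$.

Let $(O_\beta)$ be a locally finite open cover of $\Omega$ with $O_\beta\subseteq B(a_\beta,r_{a_\beta})$ for suitable $a_\beta\in\Omega$. Divide the functions $\min\{1,d(\cdot,X\setminus O_\beta)\}$ by their sum. This gives a locally Lipschitz partition of unity $(\lambda_\beta)$ on $\Omega$. Put $\xi(x)=\sum_\beta\lambda_\beta(x)v(a_\beta)$. If $x\in B(z_\alpha,2\rho_\alpha)$ and $\lambda_\beta(x)>0$, then $a_\beta\in B(z_\alpha,3\rho_\alpha)$ by \eqref{eq:star}, and the assertion follows.
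\end{proof}

\section{The ascending vector field}\label{sec:Field}

In this section and the next one we assume that $M$ has the $R$-segment property, and that $P$ is upper semicontinuous at each point of
\[
\Omega=\{x\in X:0<d(x)<R\}.
\]
We fix $\epsilon\in(0,1]$ and define
\[
m(x)=\min\{1,d(x),R-d(x)\},\qquad \omega(r)=r+\frac{\epsilon r}{1+r},\qquad u(x)=\omega(d(x)).
\]
The function $m$ is $1$-Lipschitz and positive on $\Omega$, and $B(z,m(z))\subseteq\Omega$ for $z\in\Omega$. Since $1<\omega'\le2$ on $[0,\infty)$, the function $u$ is $2$-Lipschitz. We use $u$ instead of $d$ because it grows at a rate strictly larger than $1$ in the directions of Lemma \ref{lem:cone}. The surplus will absorb the errors of approximation.

\begin{prop}\label{prop:Field}
There is a locally Lipschitz mapping $\xi:\Omega\to\overline B(0,1)$ with the following property. If $\gamma:[0,S]\to\Omega$ solves $\gamma'=\xi(\gamma)$ and $x=\gamma(S)$, then
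\begin{equation}\label{eq:ascent}
u(\gamma(0))+S\le u(x)+\tfrac34\epsilon\, m(x).
\end{equation}
\end{prop}

\begin{proof}
For $z\in\Omega$ let $\eta(z)=\epsilon/\big(8(2+d(z))^2\big)$, and note that $\eta(z)<1$. We have $\omega'\ge1+8\eta(z)$ on $[d(z),d(z)+1]$. Hence Lemma \ref{lem:cone} gives
\begin{equation}\label{eq:surplus}
u(z+tv)\ge u(z)+(1+8\eta(z))t\qquad\text{for } v\in C(z),\ 0\le t<m(z).
\end{equation}
By Lemma \ref{lem:usc}(b) we can choose $\rho(z)\in(0,\epsilon m(z)/6]$ such that
\[
N(y)\subseteq C(z)+B(0,\eta(z))\qquad\forall y\in B(z,3\rho(z)).
\]
The balls $B(z,\eta(z)\rho(z))$ cover $\Omega$. Let $(W_\alpha)$ be a locally finite open refinement of this cover, consisting of nonempty sets. Thus $W_\alpha\subseteq B(z_\alpha,\eta_\alpha\rho_\alpha)$, where $\eta_\alpha=\eta(z_\alpha)$ and $\rho_\alpha=\rho(z_\alpha)$. Choose $v(y)\in N(y)$ for each $y\in\Omega$, and let $\xi$ be the mapping given by Lemma \ref{lem:smooth}. Since $C(z_\alpha)+B(0,\eta_\alpha)$ is convex, we have
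\begin{equation}\label{eq:xi}
\xi\big(B(z_\alpha,2\rho_\alpha)\big)\subseteq C(z_\alpha)+B(0,\eta_\alpha)\qquad\forall\alpha.
\end{equation}

We first show that a trajectory $\gamma:[0,\rho_\alpha]\to\Omega$ of $\xi$ with $\gamma(0)\in W_\alpha$ satisfies
\begin{equation}\label{eq:step}
u(\gamma(\rho_\alpha))\ge u(\gamma(0))+\rho_\alpha.
\end{equation}
We omit the index $\alpha$. The trajectory has speed at most $1$ and $|\gamma(0)-z|<\eta\rho$, so it stays in $B(z,2\rho)$. By \eqref{eq:xi}, its mean velocity $(\gamma(\rho)-\gamma(0))/\rho$ belongs to the closure of the convex set $C(z)+B(0,\eta)$. The mean velocity is therefore within $2\eta$ of some $w\in C(z)$, and $|\gamma(\rho)-(z+\rho w)|\le3\eta\rho$. Using \eqref{eq:surplus} and the Lipschitz bound for $u$, we obtain
\[
u(\gamma(\rho))\ge u(z+\rho w)-6\eta\rho\ge u(z)+(1+2\eta)\rho\ge u(\gamma(0))+\rho,
\]
which is \eqref{eq:step}.

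Now let $\gamma$ and $x$ be as in the statement. Put $t_0=0$. As long as $t_j\le S$, choose $\alpha_j$ with $\gamma(t_j)\in W_{\alpha_j}$, and put $t_{j+1}=t_j+\rho_{\alpha_j}$. The compact set $\gamma([0,S])$ meets only finitely many $W_\alpha$, so the steps are bounded away from zero. Hence $t_k\le S<t_{k+1}$ for some $k$. Write $z=z_{\alpha_k}$ and $\rho=\rho_{\alpha_k}$. Summing \eqref{eq:step} over the first $k$ steps gives $u(\gamma(0))+t_k\le u(\gamma(t_k))$. Since $|x-\gamma(t_k)|\le S-t_k<\rho$, it follows that
\[
u(\gamma(0))+S\le u(\gamma(t_k))+\rho\le u(x)+3\rho.
\]
Moreover, $|x-z|<2\rho\le m(z)/3$, so $m(z)\le\frac32m(x)$. Thus $\rho\le\epsilon m(x)/4$, and \eqref{eq:ascent} follows.
\end{proof}

\section{Continuity of the end point mapping}\label{sec:Cont}

\begin{prop}\label{prop:Retraction}
Under the assumptions of Section \ref{sec:Field}, there is a continuous mapping $\varphi$ from $U=\{x\in X:d(x)<R\}$ to $M$ such that
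\begin{equation}\label{eq:near}
|x-\varphi(x)|\le d(x)+2\epsilon\min\{1,d(x)\}\qquad\forall x\in U.
\end{equation}
\end{prop}

\begin{proof}
Let $\xi$ be as in Proposition \ref{prop:Field}. For $x\in\Omega$ let $g_x:[0,\tau(x))\to\Omega$ be the maximal solution of $g'=-\xi(g)$ with $g(0)=x$. If $S<\tau(x)$, then $t\mapsto g_x(S-t)$ is a trajectory of $\xi$ on $[0,S]$ which ends at $x$. Hence \eqref{eq:ascent} gives
\[
u(g_x(S))+S\le u(x)+\tfrac34\epsilon\,m(x).
\]
This has two consequences. First, since $u\ge0$,
\begin{equation}\label{eq:tau}
\tau(x)\le d(x)+2\epsilon\min\{1,d(x)\}.
\end{equation}
Second, since $\omega'>1$,
\begin{equation}\label{eq:inside}
d(g_x(S))\le d(x)+\tfrac34m(x)<R\qquad\forall S<\tau(x).
\end{equation}

The curve $g_x$ is $1$-Lipschitz, $\tau(x)$ is finite, and $X$ is complete. So $g_x(S)$ has a limit $\varphi(x)$ as $S\to\tau(x)$. This limit is not in $\Omega$, for otherwise the solution could be continued. By \eqref{eq:inside} it satisfies $d(\varphi(x))<R$. Hence $\varphi(x)\in M$. For $x\in M$ we put $\varphi(x)=x$. Since $|x-\varphi(x)|\le\tau(x)$ on $\Omega$, inequality \eqref{eq:near} follows from \eqref{eq:tau}.

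In particular, $|y-\varphi(y)|\le3d(y)$ for all $y\in U$, which shows that $\varphi$ is continuous at the points of $M$. Let $x\in\Omega$ and fix $S<\tau(x)$. If $y$ is close to $x$, then $\tau(y)>S$ and $\varphi(y)=\varphi(g_y(S))$. Also, $g_y(S)\to g_x(S)$ as $y\to x$. Therefore
\begin{align*}
\limsup_{y\to x}|\varphi(y)-\varphi(x)|
&\le\limsup_{y\to x}\Big(3d(g_y(S))+|g_y(S)-g_x(S)|+3d(g_x(S))\Big)\\
&=6d(g_x(S)).
\end{align*}
The last expression tends to $0$ as $S\to\tau(x)$, so $\varphi$ is continuous at $x$.
\end{proof}

\section{The sun with a prescribed nerve}\label{sec:Nerve}

Let $K$ be a finite simplicial complex with vertex set $I$. We assume in this section that any two vertices of $K$ span an edge, and that $K$ is not a simplex. Let $\Sigma$ be the family of the nonempty subsets of $I$ which are not simplices of $K$. Then $I\in\Sigma$, and every $\sigma\in\Sigma$ has at least three elements. Consider the index set
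\[
L=\{(\sigma,i,k):\ \sigma\in\Sigma,\ i\in\sigma,\ k\in\{1,2,3,4\}\}.
\]
Let $L_\sigma$ consist of the triples whose first entry is $\sigma$, and let $A_i$ consist of those whose second entry is $i$. Thus $\#L_\sigma=4\,\#\sigma$, and each $A_i$ is nonempty. Equip the affine space
\[
E=\Big\{x\in\R^L:\ \sum_{l\in L_\sigma}x_l=1\ \ \forall\sigma\in\Sigma\Big\}
\]
with the metric of the maximum norm. A translation identifies $E$ with a linear subspace of $\ell_\infty(L)$, so it makes sense to speak of suns in $E$. Define
\begin{gather*}
D=\{x\in E:x_l\ge0\ \ \forall l\in L\},\\
M_i=\{x\in D:x_l=0\ \ \forall l\in A_i\},\qquad M=\bigcup_{i\in I}M_i.
\end{gather*}
The polytope $D$ is a product of simplices, and each $M_i$ is a face of it.

\begin{lem}\label{lem:type}
The set $M$ is homotopy equivalent to $K$.
\end{lem}

\begin{proof}
Let $\emptyset\ne\tau\subseteq I$. The faces $M_i$, $i\in\tau$, have a common point if and only if no block $L_\sigma$ is contained in $\bigcup_{i\in\tau}A_i$. This means that no $\sigma\in\Sigma$ is contained in $\tau$, that is, $\tau\in K$. Now apply Theorem \ref{thm:Nerve}.
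\end{proof}

\begin{prop}\label{prop:Sun}
The set $M$ is a sun in $E$.
\end{prop}

\begin{proof}
The function
\[
h(y)=\min_{i\in I}\max_{l\in A_i}y_l
\]
is $1$-Lipschitz on $E$, and $M=\{y\in D:h(y)=0\}$. Hence
\begin{equation}\label{eq:lower}
d(y,M)\ge\max\{h(y),d(y,D)\}\qquad\forall y\in E.
\end{equation}
Fix $x\in E\setminus M$ and put $r=\max\{h(x),d(x,D)\}$. Choose $i\in I$ at which the minimum defining $h(x)$ is attained. For every $j\in I$ choose $l_j\in A_j$ with $x_{l_j}\ge h(x)$. Let
\[
F=A_i\cup\{l_j:j\in I\}.
\]
A block $L_\sigma$ contains at most four elements of $A_i$, and only if $i\in\sigma$. It contains $l_j$ only if $j\in\sigma$. Since $l_i\in A_i$ and $\#\sigma\ge3$, we obtain
\begin{equation}\label{eq:half}
\#(F\cap L_\sigma)\le\#\sigma+3\le2\,\#\sigma=\tfrac12\#L_\sigma.
\end{equation}

We now construct a nearest point whose coordinates in $F$ are as small as possible. Define $a,b\in\R^L$ by
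\[
a_l=\max\{0,x_l-r\},\qquad
b_l=\begin{cases}a_l,&l\in F,\\ x_l+r,&l\notin F.\end{cases}
\]
There is $q\in D$ with $|x-q|\le r$, and it satisfies $a_l\le q_l\le x_l+r$ for all $l$. So $a$ and $b$ have nonnegative coordinates, and both are within distance $r$ of $x$. For each $\sigma\in\Sigma$ we have $\sum_{l\in L_\sigma}a_l\le\sum_{l\in L_\sigma}q_l=1$, while \eqref{eq:half} gives
\[
\sum_{l\in L_\sigma}b_l\ge\sum_{l\in L_\sigma}x_l+r\big(\#(L_\sigma\setminus F)-\#(L_\sigma\cap F)\big)\ge1.
\]
Hence on each block $L_\sigma$ some convex combination of $a$ and $b$ has sum $1$. Together these combinations form a point $p\in D$ such that
\[
|x-p|\le r\qquad\text{and}\qquad p_l=\max\{0,x_l-r\}\quad\forall l\in F.
\]
For $l\in A_i$ we have $x_l\le h(x)\le r$, so $p_l=0$. Thus $p\in M_i$, and \eqref{eq:lower} shows that $|x-p|=r=d(x,M)$.

Let $y=p+t(x-p)$, so that $|y-p|=tr$. We have to show that $d(y,M)\ge tr$, and by Lemma \ref{lem:segments} we may assume that $t\ge1$. Suppose first that $r=d(x,D)$. Since $D$ is convex, every $z\in D$ satisfies
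\[
|y-z|=t\,\Big|x-\Big(\frac{t-1}{t}\,p+\frac1t\,z\Big)\Big|\ge tr,
\]
and therefore $d(y,M)\ge tr$. Suppose next that $r=h(x)$. For every $j\in I$ we have $l_j\in F$ and $x_{l_j}\ge r$, so $x_{l_j}-p_{l_j}=r$. Hence $y_{l_j}=p_{l_j}+tr\ge tr$. It follows that $h(y)\ge tr$, and \eqref{eq:lower} again gives $d(y,M)\ge tr$.
\end{proof}

\section{The main results}\label{sec:Main}

\begin{thm}\label{thm:Reach}
Let $M$ be an approximatively compact subset of a Banach space which has the $R$-segment property. For every $\epsilon>0$ there is a continuous mapping $\varphi:\{x:d(x,M)<R\}\to M$ such that
\[
|x-\varphi(x)|\le d(x,M)+\epsilon\min\{1,d(x,M)\}.
\]
In particular, $M$ is an ANR. The assumption of approximative compactness can be replaced by the upper semicontinuity of $P$.
\end{thm}

\begin{proof}
Use Lemma \ref{lem:usc}(a), and apply Proposition \ref{prop:Retraction} with $\min\{1,\epsilon/2\}$ in place of $\epsilon$. The mapping $\varphi$ fixes each point of $M$, so it retracts an open set onto $M$.
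\end{proof}

\begin{thm}\label{thm:Strict}
Let $M$ be an approximatively compact strict sun in a Banach space $X$, for instance any strict sun in a finite dimensional normed space.
\begin{enumerate}[(a)]
\item For every $\epsilon>0$ there is a continuous retraction $\varphi_\epsilon:X\to M$ such that $|x-\varphi_\epsilon(x)|\le d(x,M)+\epsilon\min\{1,d(x,M)\}$ for all $x\in X$. In particular, $M$ is an AR.
\item Every nonempty intersection of $M$ with an open ball is contractible.
\item If $M$ is boundedly compact, then every nonempty intersection of $M$ with a closed ball is cell-like, and hence acyclic. This applies to each set $P(x)$.
\item If $M$ is compact and $f:M\to X$ is continuous, then some $y\in M$ satisfies $|y-f(y)|=d(f(y),M)$. In particular, every continuous self-mapping of $M$ has a fixed point.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is the case $R=\infty$ of Theorem \ref{thm:Reach}.

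Given $a\in X$, define $H_\epsilon(y,t)=\varphi_\epsilon((1-t)y+ta)$ for $y\in M$ and $t\in[0,1]$. This is a homotopy in $M$ from the identity to a constant mapping. The point $x=(1-t)y+ta$ satisfies $d(x)\le|x-y|$, and so
\begin{equation}\label{eq:H}
|H_\epsilon(y,t)-a|\le d(x)+\epsilon+|x-a|\le|y-a|+\epsilon.
\end{equation}

(b) A compact subset of $M\cap B(a,r)$ lies in $B(a,r-\epsilon)$ for some $\epsilon>0$. By \eqref{eq:H}, the homotopy $H_\epsilon$ contracts it inside $M\cap B(a,r)$. Thus $M\cap B(a,r)$ is path connected and has trivial homotopy groups. It is open in $M$, hence an ANR, and so it is contractible.

(c) Let $A=M\cap\overline B(a,r)$, and let $O$ be an open neighborhood of $A$. The compact sets $M\cap\overline B(a,r+\epsilon)$ decrease to $A$ as $\epsilon\to0$, so one of them lies in $O$. By \eqref{eq:H}, the corresponding homotopy $H_\epsilon$ contracts $A$ inside $O$.

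(d) The closed convex hull $Y$ of $M$ is compact. For each positive integer $n$, the mapping $\varphi_{1/n}\circ f\circ\varphi_1$ sends $Y$ continuously into $M\subseteq Y$. By Theorem \ref{thm:Schauder} it has a fixed point $y_n$, which belongs to $M$. Then $y_n=\varphi_{1/n}(f(y_n))$, and hence $|y_n-f(y_n)|\le d(f(y_n))+1/n$. Any limit point of $(y_n)$ has the required property.
\end{proof}

For convex sets, part (d) is the best approximation theorem of K.~Fan \cite{Fan}. None of the four parts extends to suns, as the next theorem shows.

\begin{thm}\label{thm:Suns}
For every connected finite simplicial complex $K$ there are a finite dimensional normed space with a polyhedral unit ball and a compact polyhedral sun $M$ in it which is homotopy equivalent to $K$. If $K$ is the boundary of a triangle, then the space can be taken of dimension $11$, and $M$ can be taken invariant under a linear isometry which has no fixed point in $M$.
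\end{thm}

\begin{proof}
Suppose that two vertices of $K$ are not adjacent. A shortest edge path between them contains three consecutive vertices $i,k,j$, and $i,j$ are not adjacent. Add to $K$ the edge $\{i,j\}$ and the triangle $\{i,j,k\}$. The new edge lies in no other triangle, so the new complex collapses onto $K$. After finitely many such steps we may assume that any two vertices span an edge. If $K$ is now a simplex, let $M$ be a point. Otherwise use Lemma \ref{lem:type} and Proposition \ref{prop:Sun}.

If $K$ is the boundary of a triangle, then $\Sigma=\{I\}$ and $\#L=12$. The set $M$ consists of all nonnegative vectors in $\R^{12}$ with coordinate sum $1$ which vanish on at least one of three disjoint groups of four coordinates. Take $(1/12,\dots,1/12)$ as the origin of $E$. A cyclic permutation of the three groups is then a linear isometry of $E$ which preserves $M$. A fixed point of it in $M$ would vanish on all three groups, which is impossible.
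\end{proof}

\begin{cor}
A finite simplicial complex is homotopy equivalent to a sun in a finite dimensional normed space if and only if it is connected. It is homotopy equivalent to a strict sun in such a space if and only if it is contractible.
\end{cor}

\begin{proof}
Suns in finite dimensional spaces are connected \cite{Kos75}, and a point is a strict sun. The rest follows from Theorems \ref{thm:Strict} and \ref{thm:Suns}.
\end{proof}

In particular, every finitely presented group is the fundamental group of a compact sun.

\section{Concluding remarks and open problems}\label{sec:End}

For boundedly compact subsets of a Banach space, Theorem \ref{thm:Strict} and the theorem of Vlasov give the implications
\[
\text{strict sun}\ \Longrightarrow\ \text{acyclic intersections with closed balls}\ \Longrightarrow\ \text{sun},
\]
where empty intersections are disregarded. Theorem \ref{thm:Suns} shows that the second implication cannot be reversed even for balls which contain the whole set.

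Some questions remain. We do not know the least dimension of a normed space which contains a noncontractible sun. Our example shows that it is at most $11$. Nor do we know whether the intersection of a finite dimensional strict sun with a closed ball is always contractible, and not merely cell-like. The homotopy $H_\epsilon$ may leave the ball by $\epsilon$, and we have no control of it as $\epsilon\to0$.

Finally, the upper semicontinuity of $P$ enters the construction only once, in the choice of the radii $\rho(z)$. It would be interesting to know whether this assumption can be omitted, that is, whether every strict sun in a Banach space is a retract of the space.

\begin{thebibliography}{99}

\bibitem{Alimov} A. R. Alimov, \emph{Selections of the best and near-best approximation operators and solarity}, Proc. Steklov Inst. Math. \textbf{303} (2018), 10--17.

\bibitem{ATsurvey} A. R. Alimov and I. G. Tsar'kov, \emph{Connectedness and solarity in problems of best and near-best approximation}, Russian Math. Surveys \textbf{71} (2016), 1--77.

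\bibitem{ATbook} A. R. Alimov and I. G. Tsar'kov, \emph{Geometric Approximation Theory}, Springer, Cham, 2021.

\bibitem{BH} H. Berens and L. Hetzelt, \emph{Die metrische Struktur der Sonnen in $\ell_\infty(n)$}, Aequationes Math. \textbf{27} (1984), 274--287.

\bibitem{Bjorner} A. Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, Amsterdam, 1995, pp. 1819--1872.

\bibitem{BD} B. Brosowski and F. Deutsch, \emph{On some geometric properties of suns}, J. Approx. Theory \textbf{10} (1974), 245--267.

\bibitem{Brown87} A. L. Brown, \emph{Suns in normed linear spaces which are finite dimensional}, Math. Ann. \textbf{279} (1987), 87--101.

\bibitem{Brown88} A. L. Brown, \emph{On the connectedness properties of suns in finite dimensional spaces}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{20} (1988), 1--15.

\bibitem{Cellina} A. Cellina, \emph{Approximation of set valued functions and fixed point theorems}, Ann. Mat. Pura Appl. \textbf{82} (1969), 17--24.

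\bibitem{Deimling} K. Deimling, \emph{Ordinary Differential Equations in Banach Spaces}, Lecture Notes in Math. 596, Springer, Berlin, 1977.

\bibitem{ES} N. V. Efimov and S. B. Stechkin, \emph{Some properties of Chebyshev sets}, Dokl. Akad. Nauk SSSR \textbf{118} (1958), 17--19.

\bibitem{Fan} K. Fan, \emph{Extensions of two fixed point theorems of F. E. Browder}, Math. Z. \textbf{112} (1969), 234--240.

\bibitem{Federer} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

\bibitem{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State University Press, Detroit, 1965.

\bibitem{KRR} E. Kopeck\'a, D. Reem and S. Reich, \emph{Zone diagrams in compact subsets of uniformly convex normed spaces}, Israel J. Math. \textbf{188} (2012), 1--23; arXiv:1002.3583.

\bibitem{Kos75} V. A. Koshcheev, \emph{The connectivity and approximative properties of sets in linear normed spaces}, Math. Notes \textbf{17} (1975), 114--119.

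\bibitem{Kos79} V. A. Koshcheev, \emph{An example of a disconnected sun in a Banach space}, Math. Notes \textbf{26} (1979), 535--537.

\bibitem{PalaisH} R. S. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology \textbf{5} (1966), 1--16.

\bibitem{PalaisLS} R. S. Palais, \emph{Lusternik--Schnirelman theory on Banach manifolds}, Topology \textbf{5} (1966), 115--132.

\bibitem{Reem} D. Reem, \emph{An algorithm for computing Voronoi diagrams of general generators in general normed spaces}, Proc. Sixth International Symposium on Voronoi Diagrams (ISVD 2009), pp. 144--152.

\bibitem{Schauder} J. Schauder, \emph{Der Fixpunktsatz in Funktionalr\"aumen}, Studia Math. \textbf{2} (1930), 171--180.

\bibitem{Tsarkov} I. G. Tsar'kov, \emph{Solarity and connectedness of sets in the space $C[a,b]$ and in finite-dimensional polyhedral spaces}, Sb. Math. \textbf{213} (2022), 268--282.

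\bibitem{Vlasov} L. P. Vlasov, \emph{Approximative properties of sets in normed linear spaces}, Russian Math. Surveys \textbf{28} (1973), no.~6, 1--66.

\end{thebibliography}

\end{document}
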